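\documentclass[onecolumn,12pt,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\HK}{\mathcal{R}_{HK}}
\newcommand{\Par}{\mathcal{R}_{Par}}

\begin{document}

\title{A Closed-Form Rate Decomposition for the Interference Channel with Partially-Joint Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zheng, Ling, Chen and Tao showed that the Han-Kobayashi region of the two-user interference channel can be achieved by receivers that work in two stages and never decode three messages at once. In this paper, we prove their theorem by writing down the common and private rates and checking two cases. The proof uses no Fourier-Motzkin elimination, no analysis of faces, and no equivalence between descriptions of the region. It also gives slightly more: every point of the compact Han-Kobayashi region of a distribution is achieved with that same distribution, without discarding an auxiliary random variable. Further, we realize the two-stage receivers with polar codes, using only single-source polarization and chaining.
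\end{abstract}

\section{Introduction}

Polar codes \cite{arikan} reach channel capacity with encoders and decoders of complexity $O(N\log N)$. They have been adapted to asymmetric channels \cite{honda}, multiple access channels (MAC) \cite{chain} and broadcast channels \cite{goela,mondelli,chou}. Since their decoder is sequential, a random coding scheme is easiest to imitate when its receivers can work in stages.

In the two-user interference channel (IC), two sender-receiver pairs share a medium without cooperating. Han and Kobayashi \cite{hk} divided each message into a common and a private part, and let each receiver decode three parts simultaneously. Chong, Motani, Garg and El Gamal \cite{cmg} described the resulting region by seven inequalities. Their scheme generates the private codewords around the common ones, which is known as heterogeneous superposition coding.

Several works simplify these receivers. \c{S}a\c{s}o\u{g}lu \cite{cyclic} introduced the idea of moving rate between the two parts of a message, inside the polytope of the four component rates. His argument for decoding one message at a time is incomplete \cite{fawzi}, but Savov \cite[Sec.~5.5]{savov} extended the geometric part to show that two messages at a time suffice. To reach the seven-inequality region, this route still needs the results of \cite{cmg}. Polar codes \cite{wang} and sliding-window codes \cite{swsc} have been designed for the original Han-Kobayashi scheme. For the heterogeneous scheme, Zheng, Ling, Chen and Tao \cite{zheng} defined two types of \emph{partially-joint decoding} and proved that they achieve the Han-Kobayashi region. Their proof merges three four-dimensional polytopes and projects the result by Fourier-Motzkin elimination. It then appeals to \cite{cmg} to remove two surplus inequalities, at the price of discarding an auxiliary random variable (ARV). A separate face-by-face analysis supplies the rates for their polar codes.

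Our proof starts from a point of the seven-inequality region and gives its common rates by a formula. Like the rate-moving argument of \cite{cyclic,savov}, the formula favors private messages. The seven inequalities turn out to be the bounds needed to check it, and one check replaces all of the steps above. The surplus inequalities never appear, because a private message of rate zero cannot be decoded wrongly. This is a simple instance of nonunique decoding; see \cite{bandemer,sen} for its general effect on the region of a single receiver.

We also give a short proof that polar codes achieve the region with these receivers. It combines known tools: shaping by shared randomness \cite{honda}, polar superposition \cite{goela}, chaining \cite{hassani,mondelli}, and a divergence estimate as in \cite{chou,zheng}. In place of the monotone chain rules \cite{chain} used in \cite{wang,zheng}, each receiver alternates between two decoding orders on its own schedule, in the spirit of \cite{yagi}. Chaining absorbs the mismatch between the two schedules.

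Section \ref{S:problem} states the main theorem, whose entire proof is Appendix \ref{A:main}. Sections \ref{S:prelim}--\ref{S:perf} treat polar codes and are not needed for that proof. Section \ref{S:conc} concludes the paper.

\textit{Notations:} We write $[N]=\{1,\dots,N\}$, $X^{1:N}=(X^1,\dots,X^N)$ and $x^+=\max\{x,0\}$. For $k\in\{1,2\}$, the other index is $k'$. Logarithms are binary. For $N$ a power of two, $\mathbf{G}_N$ is the polar transform of \cite{arikan}, and $\delta_N=2^{-N^\theta}$ with a fixed $\theta\in(0,1/2)$.

\section{Problem Statement}\label{S:problem}

\subsection{Channel Model}

\begin{definition}
A 2-user discrete memoryless IC (DM-IC) is a transition law $P_{Y_1Y_2|X_1X_2}$ on finite alphabets, applied independently at each channel use. Sender $k$ encodes a uniform message $M_k$ into the inputs $X_k$, and Receiver $k$ estimates $M_k$ from the outputs $Y_k$. The two messages are independent. A pair $(R_1,R_2)$ is achievable if there are codes whose rates approach it and whose average error probability tends to zero.
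\end{definition}

\subsection{The Han-Kobayashi Rate Region}

Fix a distribution $P=P_QP_{W_1X_1|Q}P_{W_2X_2|Q}$ on finite alphabets. The compact Han-Kobayashi region $\HK(P)$ of \cite{cmg} consists of the non-negative pairs such that, for $k=1,2$,
\begin{align*}
R_k&\le I(X_k;Y_k|W_{k'}Q),\\
R_1+R_2&\le I(X_kW_{k'};Y_k|Q)+I(X_{k'};Y_{k'}|W_1W_2Q),\\
R_1+R_2&\le I(X_1W_2;Y_1|W_1Q)+I(X_2W_1;Y_2|W_2Q),\\
2R_k+R_{k'}&\le I(X_kW_{k'};Y_k|Q)+I(X_k;Y_k|W_1W_2Q)+I(X_{k'}W_k;Y_{k'}|W_{k'}Q).
\end{align*}
The Han-Kobayashi region is $\bigcup_P\HK(P)$. Define
\begin{align*}
a_k&=I(X_k;Y_k|W_1W_2Q),&\sigma_k&=I(W_1W_2;Y_k|Q),\\
\alpha_k&=I(W_k;Y_k|W_{k'}Q),&\beta_k&=I(W_{k'};Y_k|W_kQ).
\end{align*}
The chain rule gives $\alpha_k,\beta_k\le\sigma_k$. Since $W_1$ and $W_2$ are independent given $Q$, we also have $\sigma_k-\beta_k=I(W_k;Y_k|Q)\le\alpha_k$. Since $W_k-(X_k,W_{k'},Q)-Y_k$ is a Markov chain,
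\[
I(X_k;Y_k|W_{k'}Q)=a_k+\alpha_k,\quad I(X_kW_{k'};Y_k|W_kQ)=a_k+\beta_k,\quad I(X_kW_{k'};Y_k|Q)=a_k+\sigma_k.
\]
In terms of $t_k=R_k-a_k$, the inequalities defining $\HK(P)$ therefore read
\begin{equation}\label{HK}
t_k\le\alpha_k,\qquad t_1+t_2\le\sigma_k,\qquad t_1+t_2\le\beta_1+\beta_2,\qquad 2t_k+t_{k'}\le\sigma_k+\beta_{k'}.
\end{equation}

\subsection{Partially-Joint Decoding for the 2-User DM-IC}

A \emph{rate decomposition} writes $R_k=c_k+p_k$ with $c_k,p_k\ge0$. These are the rates of the common message $M_{kc}$ and the private message $M_{kp}$.

\begin{definition}[Partially-joint decoding \cite{zheng}]
Receiver $k$ is of Type I if it decodes $(M_{1c},M_{2c})$ and then $M_{kp}$. It is of Type II if it decodes $M_{kc}$ and then searches over $(M_{k'c},M_{kp})$ to find $M_{kp}$. The rate conditions of the two types are
\begin{gather}
p_k\le a_k,\qquad c_k\le\alpha_k,\qquad c_{k'}\le\beta_k,\qquad c_1+c_2\le\sigma_k,\tag{I}\label{I}\\
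p_k\le a_k,\qquad c_k\le\sigma_k-\beta_k,\qquad p_k\le(a_k+\beta_k-c_{k'})^+.\tag{II}\label{II}
\end{gather}
The region $\Par(P)$ is the set of pairs having a decomposition in which one receiver meets \eqref{I} and the other meets \eqref{I} or \eqref{II}.
\end{definition}

These are the conditions of \cite[App.~A]{zheng}, except for the positive part in \eqref{II}. It records that the last constraint is void when $p_k=0$. As in the error analysis of \cite{zheng}, a Type II receiver is not charged for a wrong estimate of $M_{k'c}$ alone.

Let $P^{(k)}$ be $P$ with $W_k$ replaced by a constant, and let $\mathcal{B}(P)$ be the rectangle $\{R_k\le a_1+a_2+\beta_{k'},\ k=1,2\}$. Its two bounds are the surplus inequalities mentioned in the introduction.

\begin{theorem}\label{T:main}
The following hold for every DM-IC and every $P$.
\begin{enumerate}
\item Every pair in $\Par(P)$ is achievable by heterogeneous superposition codebooks drawn from $P$, with partially-joint decoders of the corresponding types.
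\item $\HK(P)\subseteq\Par(P)$. A valid decomposition is
\begin{equation}\label{formula}
c_k=\min\Big\{R_k,\ \big(t_k+(t_{k'}-\beta_k)^+\big)^+\Big\}.
\end{equation}
\item A pair in $\Par(P)\setminus\HK(P)$ lies outside $\mathcal{B}(P)$ and belongs to $\HK(P^{(1)})\cup\HK(P^{(2)})$.
\end{enumerate}
In particular, $\Par(P)$ and $\HK(P)$ coincide on $\mathcal{B}(P)$, and
\[
\bigcup_P\Par(P)=\bigcup_P\HK(P).
\]
\end{theorem}
\begin{proof}
See Appendix \ref{A:main}.
\end{proof}

\begin{remark}
Formula \eqref{formula} has a direct reading. Sender 1 must make common the rate $t_1$ that does not fit in its private layer. Receiver 2 can absorb an interfering rate $\beta_2$ at no cost. Any excess $t_1-\beta_2$ displaces an equal amount of Sender 2's private rate into its common message.
\end{remark}

\begin{remark}
Theorem 3 of \cite{zheng} is worded as $\Par(P)=\HK(P)$ for each $P$, although its proof passes to $P^{(1)}$ or $P^{(2)}$ outside $\mathcal{B}(P)$. Outside $\mathcal{B}(P)$, literal equality is false. Let $W_k=X_k$ be independent uniform bits, $Y_1=(X_1,X_2)$ and $Y_2=X_2$. Then $\HK(P)$ is the triangle $R_1+R_2\le1$. If Receiver 2 had to recover $M_{1c}$, then $R_1=0$ would be forced. If it need not, then $(1,1)$ is achieved with Type I at Receiver 1 and Type II at Receiver 2. Neither convention gives the triangle. Theorem \ref{T:main} keeps the full achievability claim, with no change of distribution, and states the reverse inclusion in a correct form. Remark \ref{R:old} recovers the version with a discarded ARV.
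\end{remark}

\section{Polar Coding Preliminaries}\label{S:prelim}

Let $q$ be prime, let $L$ take values in $\mathbb{F}_q$, and let $S$ be a finite random variable. For $N$ independent copies of $(L,S)$, put $U^{1:N}=L^{1:N}\mathbf{G}_N$ and
\begin{align*}
\mathcal{H}_{L|S}&=\{j\in[N]:H(U^j|U^{1:j-1},S^{1:N})\ge\log q-\delta_N\},\\
\mathcal{L}_{L|S}&=\{j\in[N]:H(U^j|U^{1:j-1},S^{1:N})\le\delta_N\}.
\end{align*}

\begin{proposition}[Source polarization \cite{source,thesis,chou}]\label{P:polar}
As $N\to\infty$,
\[
\frac{|\mathcal{H}_{L|S}|}{N}\to\frac{H(L|S)}{\log q},\qquad \frac{|\mathcal{L}_{L|S}|}{N}\to1-\frac{H(L|S)}{\log q}.
\]
The successive cancellation recursion computes the laws $P_{U^j|U^{1:j-1}S^{1:N}}$, $j=1,\dots,N$, along any realization in $O(N\log N)$ arithmetic operations.
\end{proposition}

\section{Proposed Polar Coding Scheme}\label{S:scheme}

Fix $\epsilon\in(0,1)$, a pair in $\Par(P)$, and a decomposition that certifies it. Embed the alphabets of $W_1,W_2,X_1,X_2$ in one prime field $\mathbb{F}_q$. Added letters have probability zero, and an added input letter is transmitted as a fixed original one. Conditional laws on null events are fixed arbitrarily.

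We call these four variables \emph{layers}. The layer $L=W_k$ has base $B_L=Q$ and rate $\rho_L=c_k$. The layer $L=X_k$ has base $B_L=(Q,W_k)$ and rate $\rho_L=p_k$. The code consists of $K=\lceil2/\epsilon\rceil$ frames, each made of $m$ blocks of length $N$.

\subsection{Decoding Orders}

In each block, Receiver $k$ decodes the layers one by one. An order \emph{supports} for a layer $L$ the rate $I(L;Y_k|Q,\text{earlier layers})$. With $\tau_k=I(X_k;Y_k|W_kQ)$, the chain rule gives the following rates.
\[
\begin{array}{c|c|c|c}
\text{Order}&W_k&W_{k'}&X_k\\\hline
\pi_1:\ W_{k'}\to W_k\to X_k&\alpha_k&\sigma_k-\alpha_k&a_k\\
\pi_2:\ W_k\to W_{k'}\to X_k&\sigma_k-\beta_k&\beta_k&a_k\\
\pi_3:\ W_k\to X_k\to W_{k'}&\sigma_k-\beta_k&a_k+\beta_k-\tau_k&\tau_k
\end{array}
\]

\begin{lemma}\label{L:orders}
Under \eqref{I}, a convex combination of the rows $\pi_1,\pi_2$ dominates $(c_k,c_{k'},p_k)$. Under \eqref{II} with $p_k>\tau_k$, a convex combination of the rows $\pi_2,\pi_3$ does.
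\end{lemma}
\begin{proof}
In the first case take the point $(x,\sigma_k-x,a_k)$ with $x=\max\{c_k,\sigma_k-\beta_k\}\le\alpha_k$. In the second case $\tau_k<p_k\le a_k$ and $p_k>0$, so we may take $(\sigma_k-\beta_k,\,a_k+\beta_k-p_k,\,p_k)$.
\end{proof}

Receiver $k$ assigns orders to the $m$ blocks of a frame, in proportions within $1/m$ of these weights. In the remaining case, \eqref{II} with $p_k\le\tau_k$, it always uses $\pi_3$ and stops after $X_k$. Thus a Type I receiver always decodes the common layers first, and a Type II receiver always begins with $W_k$.

\subsection{Partition Scheme}

Consider a layer $L$ decoded by Receiver $k$ in block $b$ of a frame. Let $S$ consist of $Q$, $Y_k$ and the layers that precede $L$ in that block. Then $S$ includes $B_L$. Call the position $(b,j)$ \emph{good} for Receiver $k$ if $j\in\mathcal{H}_{L|B_L}\cap\mathcal{L}_{L|S}$. By Proposition \ref{P:polar}, the number of good positions in the block is at least
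\[
|\mathcal{H}_{L|B_L}|+|\mathcal{L}_{L|S}|-N=N\,\frac{I(L;S|B_L)-o(1)}{\log q}.
\]
Given $B_L$, the layer $L$ is independent of the earlier layers, so $I(L;S|B_L)$ is the entry in the table. Hence, for large $m$ and then all large $N$, a frame has at least
\[
\ell_L=\lceil(1-\epsilon/2)\,mN\rho_L/\log q\rceil
\]
good positions. Choose a set $\mathcal{G}_{L,k}$ of exactly $\ell_L$ of them.

If both receivers decode $L$, define
\[
\mathcal{I}_L=\mathcal{G}_{L,1}\cap\mathcal{G}_{L,2},\qquad \mathcal{I}_L^1=\mathcal{G}_{L,1}\setminus\mathcal{G}_{L,2},\qquad \mathcal{I}_L^2=\mathcal{G}_{L,2}\setminus\mathcal{G}_{L,1},
\]
so that $|\mathcal{I}^1_L|=|\mathcal{I}^2_L|$. If only Receiver $k$ decodes $L$, define $\mathcal{I}_L=\mathcal{G}_{L,k}$ and $\mathcal{I}_L^1=\mathcal{I}_L^2=\emptyset$. The members of these three sets are the \emph{data positions}.

\subsection{Encoding}

All parties share an i.i.d.\ time-sharing sequence with law $P_Q$, and an independent uniform seed in $[0,1]$ for each position of each layer in each frame. In every block, Sender $k$ forms $W_k^{1:N}$ and then $X_k^{1:N}$. A layer is formed as $u^{1:N}\mathbf{G}_N^{-1}$, where $u^{1:N}$ is filled as follows.
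\begin{itemize}
\item Positions in $\mathcal{I}_L$ carry new message symbols.
\item In frame $i<K$, positions in $\mathcal{I}_L^1$ carry new message symbols, which are repeated in $\mathcal{I}_L^2$ of frame $i+1$.
\item The set $\mathcal{I}_L^2$ of frame 1 and the set $\mathcal{I}_L^1$ of frame $K$ carry uniform symbols computed from their seeds.
\item At every other position, $u^j$ is drawn from $P_{U^j|U^{1:j-1}B_L^{1:N}}$ by applying the inverse distribution function to the seed.
\end{itemize}

\subsection{Decoding}

Receiver 1 processes the frames from first to last, and Receiver 2 from last to first. In each block, Receiver $k$ follows its assigned order and recovers each layer for $j=1,\dots,N$, substituting its earlier estimates for the true values.
\begin{itemize}
\item On $\mathcal{G}_{L,k}$, it makes the \emph{decision} that maximizes $P_{U^j|U^{1:j-1}S^{1:N}}$.
\item On $\mathcal{I}_L^{k'}$, it copies the symbol from the frame just processed, or reads it from the seed if there is no such frame.
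\item Elsewhere, it repeats the sender's computation from the seed. This is possible because $B_L^{1:N}$ is already available.
\end{itemize}

\section{Performance Analysis}\label{S:perf}

\subsection{Achievable Rates}

Layer $L$ carries at least $(K-1)\ell_L$ message symbols in $KmN$ channel uses. Its rate is thus at least $(1-1/K)(1-\epsilon/2)\rho_L\ge(1-\epsilon)\rho_L$.

\subsection{Error Performance}

\begin{lemma}\label{L:error}
Averaged over the shared randomness, the error probability is at most
\[
Km\big(6N\delta_N+\sqrt{2N\delta_N}\big).
\]
\end{lemma}
\begin{proof}
See Appendix \ref{A:error}.
\end{proof}

Some value of the shared randomness attains this bound. Fixing that value makes the code deterministic.

\subsection{Complexity}

Each terminal runs a bounded number of successive cancellation recursions per block, at a cost of $O(N\log N)$ arithmetic operations. Together with Theorem \ref{T:main}, this proves the following.

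\begin{theorem}\label{T:polar}
Let $(R_1,R_2)\in\HK(P)$ and $\epsilon\in(0,1)$. There are integers $K,m$ such that, for every large power of two $N$, some heterogeneous superposition polar code of length $KmN$, designed for $P$ and decoded partially-jointly, has rates at least $(1-\epsilon)R_1$ and $(1-\epsilon)R_2$, error probability $O(\sqrt{N\delta_N})$, and encoding and decoding complexity $O(N\log N)$.
\end{theorem}

\section{Concluding Remarks}\label{S:conc}

The achievability of the Han-Kobayashi region by partially-joint decoding reduces to formula \eqref{formula} and one comparison, between $t_k$ and $\beta_{k'}$. The two outcomes correspond to the Type A and Type B points of \cite{zheng}, and they cover interior and boundary points alike. We have not revisited the code construction algorithm of \cite{zheng} or its extension to larger networks.

\appendices

\section{Proof of Theorem \ref{T:main}}\label{A:main}

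\subsection{Random Coding (Part 1)}

This step is the standard one, as in \cite{zheng}. We use the packing lemma \cite[Lemma 3.1]{book} in the following form. Suppose that each of at most $2^{NR}$ sequences has conditional law $\prod P_{B|A}$ given $(A^{1:N},C^{1:N})$, and that $R<I(B;C|A)$. Then, for a small enough typicality parameter, the probability that any of them is jointly typical with $(A^{1:N},C^{1:N})$ tends to zero.

\textbf{Codebook generation.} Multiply all four rates by $1-\epsilon$. A message of rate zero takes a single value. Draw $Q^{1:N}$ from $\prod P_Q$, the words $W_k^{1:N}(m_{kc})$ from $\prod P_{W_k|Q}$, and around each of them the words $X_k^{1:N}(m_{kc},m_{kp})$ from $\prod P_{X_k|W_kQ}$, all conditionally independently. Sender $k$ transmits $X_k^{1:N}(M_{kc},M_{kp})$.

\textbf{Decoding.} A Type I receiver finds the unique $(m_{1c},m_{2c})$ making $(Q,W_1,W_2,Y_k)^{1:N}$ typical, and then the unique $m_{kp}$ making $(Q,W_1,W_2,X_k,Y_k)^{1:N}$ typical. A Type II receiver finds the unique $m_{kc}$ making $(Q,W_k,Y_k)^{1:N}$ typical, and then the unique $m_{kp}$ making $(Q,W_1,W_2,X_k,Y_k)^{1:N}$ typical for some $m_{k'c}$.

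\textbf{Error analysis.} The transmitted words are jointly typical with the outputs with probability tending to one. The competing candidates fall into the following classes, listed with their rates before scaling and their packing bounds.
\[
\begin{array}{c|c|c|c}
\text{Type and stage}&\text{Wrong indices}&\text{Rate}&\text{Bound}\\\hline
\text{I, first}&m_{kc}&c_k&\alpha_k\\
\text{I, first}&m_{k'c}&c_{k'}&\beta_k\\
\text{I, first}&m_{1c},m_{2c}&c_1+c_2&\sigma_k\\
\text{I and II, second}&m_{kp}&p_k&a_k\\
\text{II, first}&m_{kc}&c_k&\sigma_k-\beta_k\\
\text{II, second}&m_{kp},m_{k'c}&p_k+c_{k'}&a_k+\beta_k
\end{array}
\]
The last class is empty if $p_k=0$, and any class of rate zero is empty. By \eqref{I} or \eqref{II}, every nonempty class has its scaled rate strictly below its bound. The error probability therefore tends to zero.

\subsection{Rate Decomposition (Part 2)}

Let $(R_1,R_2)$ be non-negative and satisfy \eqref{HK}.

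\textbf{Case A: $t_1\le\beta_2$ and $t_2\le\beta_1$.} Formula \eqref{formula} gives $c_k=t_k^+$. Then $p_k\le a_k$, $c_k\le\alpha_k$ and $c_{k'}\le\beta_k$. The sum $c_1+c_2$ is one of $0$, $t_k$, $t_{k'}$ and $t_1+t_2$, and each of these is at most $\sigma_k$. Both receivers meet \eqref{I}.

\textbf{Case B: $t_1>\beta_2$, up to exchanging the users.} Put $s=t_1+t_2-\beta_2$. Three of the inequalities \eqref{HK} say that
\begin{equation}\label{s}
s\le\beta_1,\qquad s\le\sigma_1-t_1,\qquad s\le\sigma_2-\beta_2.
\end{equation}
In particular $t_2<\beta_1$, so \eqref{formula} gives $c_1=t_1$ and $c_2=\min\{R_2,s^+\}$. The right-hand sides in \eqref{s} are non-negative, as $t_1\le\alpha_1\le\sigma_1$. Hence they also bound $c_2$. The first two bounds, with $p_1=a_1$ and $c_1\le\alpha_1$, are \eqref{I} for Receiver 1. The third bound, with
\[
p_2\le(R_2-s)^+=(a_2+\beta_2-c_1)^+\le a_2,
\]
is \eqref{II} for Receiver 2.

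\subsection{Reverse Inclusion (Part 3)}

Take a decomposition certifying $(R_1,R_2)\in\Par(P)$. If Receiver $k$ is of Type I, we may assume $c_k=t_k^+$, since lowering $c_k$ to this value preserves all conditions. Put $v_k=p_k-a_k=t_k-c_k\le0$.

Suppose first that $v_k+c_{k'}\le\beta_k$ for both $k$. Then either type gives $t_k\le c_k\le\alpha_k$ and $v_k+c_1+c_2\le\sigma_k$. The rest of \eqref{HK} follows from
\begin{align*}
t_1+t_2&=(v_k+c_1+c_2)+v_{k'}=(v_1+c_2)+(v_2+c_1),\\
2t_k+t_{k'}&=(v_k+c_1+c_2)+(v_{k'}+c_k)+v_k.
\end{align*}

Otherwise, say $v_2+c_1>\beta_2$. Then Receiver 2 is of Type II, and \eqref{II} forces $p_2=0$. Receiver 1 is of Type I, so $t_1^+=c_1>a_2+\beta_2$ and the pair is outside $\mathcal{B}(P)$. The conditions of the two receivers give
\[
R_1\le I(X_1;Y_1|W_2Q),\qquad R_1+R_2\le I(X_1W_2;Y_1|Q),\qquad R_2\le I(W_2;Y_2|Q).
\]
Under $P^{(1)}$, these bounds are $a_1$, $a_1+\beta_1$ and $\alpha_2=\sigma_2$. So the decomposition $c_1=0$, $c_2=R_2$ meets \eqref{II} at Receiver 1 and \eqref{I} at Receiver 2, and it falls under the previous paragraph. The pair thus lies in $\HK(P^{(1)})$. \hfill$\square$

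\begin{remark}\label{R:old}
Delete the positive part from \eqref{II}, and call the resulting region $\Par^0(P)$. This is the union of the three polytopes of \cite[App.~A]{zheng}, projected onto $(R_1,R_2)$. Its points fall under the first case of Part 3 and satisfy $t_k\le c_k\le a_{k'}+\beta_{k'}$. Conversely, inside $\mathcal{B}(P)$ the positive part is inactive in Case B. Hence $\Par^0(P)=\HK(P)\cap\mathcal{B}(P)$. The other points of $\HK(P)$ fall under the second case of Part 3, which places them in $\Par^0(P^{(1)})\cup\Par^0(P^{(2)})$.
\end{remark}

\section{Proof of Lemma \ref{L:error}}\label{A:error}

Fix one block. Let $\tilde P_N$ be the law of $(Q,W_1,X_1,W_2,X_2,Y_1,Y_2)^{1:N}$ induced by the code in that block, and let $P_N$ be the i.i.d.\ law. Chaining never repeats a symbol within a frame. So the data symbols of the block are independent and uniform, and are independent of $Q^{1:N}$ and of the seeds at its other positions.

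Reveal $Q^{1:N}$, then the transformed layers $W_1,X_1,W_2,X_2$ symbol by symbol, and then the outputs. The two laws have the same conditional distribution at every step, except at data positions, where $\tilde P_N$ is uniform. Data positions lie in $\mathcal{H}_{L|B_L}$, so the chain rule gives
\[
D(P_N\|\tilde P_N)=\sum_L\ \sum_{j\text{ data}}\big(\log q-H(U^j|U^{1:j-1},B_L^{1:N})\big)\le4N\delta_N.
\]
By Pinsker's inequality, the probabilities of any event under the two laws differ by at most $\sqrt{2N\delta_N}$.

Let $\mathcal{E}$ be the event that some decision of either receiver in this block would be wrong when given the true $u^{1:j-1}$ and $S^{1:N}$. This event depends only on the variables of the block. There are at most $6N$ decisions, each at an index in the relevant set $\mathcal{L}_{L|S}$. Every distribution $\mu$ satisfies $1-\max\mu\le-\log\max\mu\le H(\mu)$, so under $P_N$ each decision fails with probability at most $\delta_N$. Therefore
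\[
\tilde P_N(\mathcal{E})\le6N\delta_N+\sqrt{2N\delta_N}.
\]

If $\mathcal{E}$ occurs in no block, induction along each receiver's schedule shows that all its decided, copied and recomputed symbols are correct. A union bound over the $Km$ blocks completes the proof. \hfill$\square$

\end{document}
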